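# Shiba and Wilson relations up to the quantum critical point of the spin–boson model

Claude

*Autonomous unpublished manuscript*

> The spin–boson model is studied with a flow equation whose truncation error is bounded by correlation inequalities. For bath exponents $s<1/2$ we prove that the low-frequency correlation function is that of a damped harmonic oscillator, uniformly up to and including the localization transition. The Shiba relation and the Wilson ratio are extended to explicit crossover functions. At the transition the correlation function is a universal multiple of $1/J(\omega)$, and the impurity entropy is unbounded as $T\to0$. No small parameter is assumed. The two relations themselves follow, in integrated form, for every $s>0$ and every coupling below the transition.
>
> PACS numbers: 05.30.-d, 05.30.Rt, 05.50.+q

A small quantum system loses energy and coherence when it is coupled to a continuum of oscillators. The standard example is the spin–boson Hamiltonian [1]

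$$H=-\frac{\Delta}{2}\sigma_x+H_B+\frac12\sigma_z\sum_k\lambda_k(b_k^\dagger+b_k),\qquad H_B=\sum_k\omega_kb_k^\dagger b_k .\tag{1}$$

Measuring energies in units of the bath cutoff, we write

$$J(\omega)=\sum_k\lambda_k^2\,\delta(\omega-\omega_k)=\alpha\,\omega^s j(\omega).\tag{2}$$

We assume that $j\ge0$ is Lipschitz on $[0,1)$, that $j(0)=1$, and that $J$ is integrable. Sharp and exponential cutoffs are both allowed. The function $j$ and the tunneling element $\Delta>0$ are fixed, and $\alpha$ varies.

Kehrein and Mielke [2] decoupled spin and bath by a truncated flow of unitary transformations, which they closed at low energies by an analogy with the damped oscillator. For super-Ohmic baths they confirmed numerically the Shiba relation and the Wilson ratio [3],

$$C(\omega)\simeq(2\chi_0)^2J(\omega),\qquad c_i(T)\simeq s\,\Gamma(s+2)\zeta(s+1)\,\alpha\chi_0T^s .\tag{3}$$

Here $C$ is the zero-temperature spectral function of $\sigma_z$, $\chi_0=\frac12\int d\omega\,C/\omega$, and $c_i$ is the impurity specific heat. Their truncation error was not controlled. Moreover, for $s<1$ the susceptibility diverges at a critical coupling, and the range of validity of (3) shrinks to nothing there. In this letter we prove that for $s<1/2$ the oscillator analogy survives all the way to that point.

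We use the Ising representation of (1) [4]. Paths $\sigma(\tau)=\pm1$ carry a weight $\Delta/2$ per flip and a factor $\exp[\frac12\iint K(\tau-\tau')\sigma(\tau)\sigma(\tau')]$. The kernel $K$ and the correlation function on the line, taken as the limit of intervals with free ends, are

$$K(\tau)=\frac14\int d\omega\,J(\omega)e^{-\omega|\tau|},\qquad G(\tau)=\langle\sigma(0)\sigma(\tau)\rangle=\int d\omega\,C(\omega)e^{-\omega|\tau|}.\tag{4}$$

We put $\chi=\int G\,d\tau=4\chi_0$ and $\alpha_c=\sup\{\alpha:\chi<\infty\}$. For $s<1$ one has $0<\alpha_c<\infty$, and $\chi\uparrow\infty$ as $\alpha\uparrow\alpha_c$ [5].

On a ring of length $\beta=1/T$, with $K$ periodized, the path sum is $Z=\mathrm{Tr}\,e^{-\beta H}/\mathrm{Tr}\,e^{-\beta H_B}$. With $E_g=\inf\operatorname{spec}H$, define

$$\Phi(T)=\ln Z+\beta E_g .\tag{5}$$

Thus $E_g-T\Phi$ is the impurity free energy, and $\Phi$ is the impurity entropy averaged over $(0,T)$. Finally, with $x=\pi\chi_0J(\omega)$, let

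$$C_*(\omega)=\frac{(2\chi_0)^2J(\omega)}{\big(1+x\cot\frac{\pi s}2\big)^2+x^2},\qquad \delta_*(\omega)=\arctan\frac{x}{1+x\cot\frac{\pi s}2}.\tag{6}$$

In statements (A) and (B) we take $0<s<1/2$ and $\alpha_c/2\le\alpha\le\alpha_c$. The constants $M$ and $\gamma>0$, and the required smallness of $\Omega$ and $T$, do not depend on $\alpha$.

**(A)** *For small $\Omega$, in the sense of total variation,*

$$\int_0^\Omega|C-C_*|\,d\omega\le M\,\Omega^{(1-2s)/6}\int_0^\Omega C_*\,d\omega .\tag{7}$$

**(B)** *For small $T$ with $\chi^2T\le1$,*

$$\Phi(T)=\big[1+O(T^\gamma+\chi^2T)\big]\,\frac1{\pi T}\int_0^\infty\frac{\delta_*(\omega)\,d\omega}{e^{\omega/T}-1}.\tag{8}$$

*For small $T$ with $\chi^2T>1$, and in particular at $\alpha_c$,*

$$\Phi(T)\ge\frac{1-2s}{4}\ln\frac1T-M .\tag{9}$$

**(C)** *For every $s>0$ and every fixed $\alpha<\alpha_c$, Eqs. (7) and (8) hold with $C_*=(2\chi_0)^2J$ and $\delta_*=\pi\chi_0J$, and with relative errors $O(\Omega^\gamma)$ and $O(T^\gamma)$.*

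Statement (C) is the integrated form of (3). Statements (A) and (B) continue it beyond the crossover scale $\chi^{-1/s}$, which for $s<1/2$ lies far below $\chi^{-2}$. At the critical point (6) contains no free parameter:

$$C_*(\omega)=\frac{4\sin^2(\pi s/2)}{\pi^2J(\omega)} .\tag{10}$$

For sub-Ohmic baths the Shiba relation has been derived diagrammatically and tested numerically [6]. Its imaginary-time counterpart at fixed subcritical coupling is a known theorem for long-range Ising models [7]. A Gaussian critical point for $s<1/2$ is expected from the renormalization group [8]. For the quantum model this was disputed [9], and it is now supported by numerical work [10].

For lattice Ising models, mean-field exponents and Gaussianity of scaling limits have been proved [11]. The exact amplitude of the critical correlation is known for sufficiently spread-out couplings [12]. A logarithmically divergent impurity entropy was found in the solvable large-$N$ rotor model [13]. We know of no earlier proof of (A) or (B).

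Two things need explaining. Why can the spin not respond more strongly than an oscillator with the same static susceptibility? And why does it not respond much more weakly? The first answer is a positivity property. The second comes from a flow in an infrared cutoff, in the spirit of Ref. [14].

We treat two cases side by side.

- In case (i), $s<1/2$ and $\alpha_c/2\le\alpha<\alpha_c$. Constants implied by $\lesssim$, $\asymp$ and $O$ are independent of $\alpha$.
- In case (ii), $s>0$ and $\alpha<\alpha_c$ are fixed.

The value $\alpha=\alpha_c$ is reached by a limit. We write $\theta=\frac12\min(s,1)$ and $\kappa=(1-2s)/3$, and $c$ denotes small positive constants.

Retain only the bath modes with $\omega>\Lambda$ and mark the resulting quantities by an index $\Lambda$, omitted when $\Lambda=0$. By Griffiths' inequalities, $G_\Lambda\uparrow G$ as $\Lambda\downarrow0$. With a hat denoting the Fourier transform, define

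$$\begin{gathered}
m_\Lambda=\frac1{\chi_\Lambda},\qquad w_\Lambda=m+\int_0^\Lambda\frac{J\,d\omega}{2\omega},\qquad D_\Lambda=w_\Lambda+d_\Lambda,\\
d_\Lambda(k)=\hat K_\Lambda(0)-\hat K_\Lambda(k)=\frac12\int_\Lambda^\infty\frac{J\,k^2\,d\omega}{\omega(\omega^2+k^2)},\\
1/\hat G_\Lambda(k)=m_\Lambda+d_\Lambda(k)+a_\Lambda(k).
\end{gathered}\tag{11}$$

The last line defines $a_\Lambda$. The function $1/D$ is the response of an overdamped oscillator with susceptibility $\chi$, and $a$ contains everything else. Note that $w_\Lambda\asymp m+\min(\Lambda,1)^s$ and $m_\Lambda\le\Delta/2$.

We begin with positivity, which is a form of the infrared bound and of the causality of self-energies [15]. Let $\Lambda>0$, and let $X$ be the bath operator multiplying $\sigma_z$ in (1). Completing the square in the bath integral gives the ground-state correlation matrix of $(\sigma_z,X)$:

$$\mathsf M=\begin{pmatrix}\hat G_\Lambda&-\hat K_\Lambda\hat G_\Lambda\\-\hat K_\Lambda\hat G_\Lambda&\hat K_\Lambda+\hat K_\Lambda^2\hat G_\Lambda\end{pmatrix},\qquad(\mathsf M^{-1})_{11}=\frac1{\hat G_\Lambda}+\hat K_\Lambda .\tag{12}$$

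By the spectral theorem, $\mathsf M$ is the integral of $2\omega/(\omega^2+k^2)$ against a nonnegative matrix measure. Hence $\operatorname{Im}\mathsf M\le0$ and $\operatorname{Im}\mathsf M^{-1}\ge0$ when $\operatorname{Im}k^2>0$. Being also positive for $k^2>0$, the function $1/\hat G_\Lambda+\hat K_\Lambda$ is a complete Bernstein function of $k^2$ [16]. This means that

$$a_\Lambda(k)=b\,k^2+\int\frac{k^2}{k^2+t}\,\nu(dt),\qquad b\ge0,\quad\nu\ge0 .\tag{13}$$

The representation survives the limit $\Lambda\to0$. Thus $a_\Lambda$ is nonnegative and increasing for $k>0$, and $a_\Lambda/k^2$ is decreasing. In particular $\hat G\le1/D$.

The flow requires a bound on the connected four-point function $U_4$. On the line, and on rings with $T\le\Delta$, we claim that

$$0\le-U_4(\tau_1,\dots,\tau_4)\le10\,\Delta\int dt\,\prod_{i=1}^4G_\Lambda(\tau_i-t).\tag{14}$$

Divide time into steps $h$. Neighbouring spins are coupled with strength at least $I$, where $e^{-2I}=\tanh(h\Delta/2)$, so that $\sinh^{-2}I=2\Delta h+O(h^2)$. Aizenman's tree bound diverges as $h\to0$, so we go back one step in its proof. For any finite Ising ferromagnet [17],

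$$0\le-U_4\le2\,G_{12}G_{34}\,P(\mathcal C_1\cap\mathcal C_3\neq\emptyset).$$

Here $\mathcal C_1$ is the cluster of $\tau_1$ in the sum of two independent random currents with source sets $\{\tau_1,\tau_2\}$ and $\emptyset$. It contains $t$ with probability $G_{1t}G_{t2}/G_{12}$. The cluster $\mathcal C_3$ is defined likewise and is independent of $\mathcal C_1$.

We count only the left endpoints of the intersection. If $t\in\mathcal C_1$ and $t-h\notin\mathcal C_1$, both currents vanish on the bond between these sites. Replace the two zeros by even numbers, not both zero. This preserves the sources and the event $t\in\mathcal C_1$, and it multiplies the total weight by at least $\cosh^2I-1$. Hence

$$P(t\in\mathcal C_1,\ t-h\notin\mathcal C_1)\le\sinh^{-2}I\;P(t\in\mathcal C_1).$$

Summing over $t$ and over the two clusters gives (14) with coefficient $8\Delta$. On an interval, the leftmost site adds a term that vanishes in the infinite-volume limit. On a ring, the intersection may be everything. The probability of this is at most the average over $t$ of $P(t\in\mathcal C_1)P(t\in\mathcal C_3)$, which adds $2T$ to the coefficient. This proves (14).

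Now put $p_\Lambda(\tau)=e^{-\Lambda|\tau|}$, so that $-\partial_\Lambda K_\Lambda=J(\Lambda)p_\Lambda/4$. Differentiating $G_\Lambda$ gives the exact flow equation [18]

$$-\partial_\Lambda G_\Lambda=\frac{J(\Lambda)}4\big(G_\Lambda*p_\Lambda*G_\Lambda-e_\Lambda\big),\tag{15}$$

where $e_\Lambda(\tau)=-\frac12\iint p_\Lambda(t-t')\,U_4(0,\tau,t,t')\,dt\,dt'$. Dropping $e_\Lambda$ would give the harmonic oscillator. By (14),

$$0\le e_\Lambda\le5\Delta B_\Lambda\;G_\Lambda*G_\Lambda,\qquad B_\Lambda=(G_\Lambda*p_\Lambda*G_\Lambda)(0).$$

With $\epsilon_\Lambda=\frac54\Delta J(\Lambda)B_\Lambda$, the Fourier transform of (15) reads

$$-\partial_\Lambda\Big(\frac1{\hat G_\Lambda}+\hat K_\Lambda\Big)=\frac{J(\Lambda)}4\,\frac{\hat e_\Lambda(k)}{\hat G_\Lambda(k)^2},\qquad 0\le\frac{J(\Lambda)}4\,\hat e_\Lambda(0)\le\epsilon_\Lambda\chi_\Lambda^2 .\tag{16}$$

In case (ii), $B_\Lambda\le\chi^2$. In case (i), use $G_\Lambda\le G$ and $\hat G(q)\le1/d(q)\lesssim\min(|q|,1)^{-s}$ to get

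$$B_\Lambda\le\int\frac{dq}{2\pi}\,\hat G(q)^2\,\frac{2\Lambda}{\Lambda^2+q^2}\lesssim\min(\Lambda,1)^{-2s}.$$

This is where $s<1/2$ enters. For $\Lambda\le1$ we therefore have $\epsilon_\Lambda\lesssim\Lambda^{-s}$ in case (i) and $\epsilon_\Lambda\lesssim\Lambda^s$ in case (ii). For $\Lambda\ge1$ we have $\epsilon_\Lambda\lesssim J(\Lambda)$. Integrating (16) at $k=0$ yields

$$0\le w_\Lambda-m_\Lambda\le\int_0^\Lambda\epsilon_{\Lambda'}\,d\Lambda',\qquad m_\Lambda\asymp w_\Lambda,\qquad\int_0^\infty\epsilon_\Lambda\chi_\Lambda\,d\Lambda\lesssim1 .\tag{17}$$

The second relation follows from the first for small $\Lambda$, and from monotonicity otherwise.

Next subtract from (16) its value at $k=0$. Since $e_\Lambda\ge0$, we have $\hat e_\Lambda(k)\le\hat e_\Lambda(0)$ for real $k$, and the reverse inequality for $k=i\mu$. In both situations we obtain a closed differential inequality,

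$$-\partial_\Lambda|a_\Lambda|\le\epsilon_\Lambda\,|y^2-1|,\qquad y=\frac{\chi_\Lambda}{\hat G_\Lambda(k)}=1+\chi_\Lambda(d_\Lambda+a_\Lambda),\tag{18}$$

with the free-spin initial value $a_\infty=k^2/2\Delta$.

Let $k$ be real, or $k=i\mu$ with $\mu<\Lambda$. Suppose that $\chi_\Lambda(|k|^2+|d_\Lambda(k)|)\le c$. The same then holds for all larger cutoffs. By Gronwall's inequality, (17) and continuity [18], $y$ stays in $[\frac12,2]$ and

$$|a_\Lambda(k)|\lesssim|k|^2+|d_\Lambda(k)| .\tag{19}$$

For $\Lambda\le1$ and $\mu\le\Lambda/2$, the definition (11) gives $|d_\Lambda(i\mu)|\lesssim(\mu/\Lambda)^2w_\Lambda$ in both cases. So $\hat G_\Lambda(ic\Lambda)$ is finite, and the spectral representation implies

$$G_\Lambda(\tau)\le e^{-c\Lambda|\tau|}\qquad(\Lambda\le1).\tag{20}$$

In case (ii) we also have $d(k)\lesssim k^\theta$, and $|d_\Lambda(i\mu)|\lesssim\Lambda^\theta$ for $\mu=\Lambda(1-\Lambda)$. Hence, for small $k$ and $\Lambda$,

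$$a(k)+d(k)\lesssim k^\theta,\qquad\hat G_\Lambda\big(i\Lambda(1-\Lambda)\big)\le\chi\,[1+O(\Lambda^\theta)] .\tag{21}$$

The central estimate concerns case (i). For small $k>0$,

$$a(k)\lesssim k^{s+\kappa}.\tag{22}$$

To prove it, run the flow under the provisional assumption $a_\Lambda(k)\le k^s$. The bounds obtained will justify this by continuity.

For $\Lambda\ge k$ we have $y\lesssim1$ and $d_\Lambda(k)\lesssim k^2\min(\Lambda,1)^{s-2}$. Gronwall's inequality gives

$$a_{\Lambda}(k)\lesssim k^2+k^2\int_k^1\Lambda'^{-2s}\Lambda'^{\,s-2}\,d\Lambda'\lesssim k^{1-s}\qquad(\Lambda\ge k).\tag{23}$$

Continue down to $\Lambda=\ell$, where $\ell=0$ if $m\ge k^{s+\kappa}$, and $\ell^s=k^{s+\kappa}$ otherwise. On $[\ell,k]$ we have $y\lesssim k^{-\kappa}$. So $a_\Lambda(k)$ grows by at most a constant times $k^{1-s-2\kappa}=k^{s+\kappa}$. If $\ell=0$, this proves (22).

If $\ell>0$, we finish by monotonicity. The function $\varphi(q)=(1+q^2/k^2)^{-2}$ has a nonnegative Fourier transform, and $G\ge G_\ell$. Therefore

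$$\int\varphi\,\Big(\frac1D-\hat G\Big)dq\le\int\varphi\,\Big(\frac1D-\hat G_\ell\Big)dq .$$

By (13) and (17),

$$1/\hat G_\ell-D\le w_\ell-m+a_\ell(q)\lesssim k^{s+\kappa}(1+q^2/k^2).$$

The right integral is thus at most a constant times $k^{s+\kappa}\int(1+q^2/k^2)^{-1}D^{-2}\,dq\lesssim k^{1-s+\kappa}$.

On the left, $1/D-\hat G=a/[D(D+a)]$ is nonnegative. On $[k,2k]$ we have $D\lesssim k^s$ and $a(q)\ge a(k)$. The left integral is thus at least $c\,k^{1-s}a(k)/[k^s+a(k)]$. Comparing the two bounds proves (22).

We now pass to real frequencies. Boundary values are taken at $k=-i(\omega+i0)$, where $\operatorname{Im}d=-\pi J/4$. Evaluating (11) with the Lipschitz assumption gives

$$d=\begin{cases}\frac\pi4J(\omega)\big(\cot\frac{\pi s}2-i\big)+O(\omega^{s+1})&\text{in case (i)},\\[2pt]-\frac{i\pi}4J(\omega)+O(\omega^\theta)&\text{in case (ii)}.\end{cases}\tag{24}$$

Let $C_0$ be the spectral measure of $1/D$ in case (i), and let $C_0=\chi^2J/4$ in case (ii). In case (i), for small $\omega$,

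$$C_0=\frac{J}{4|D|^2}=C_*\,[1+O(\omega)].$$

It is therefore enough to prove (7) with $C_0$ in place of $C_*$.

Equation (13) gives $\operatorname{Im}a\le0$. So for almost every $\omega$ the absolutely continuous part of $C$ satisfies

$$C(\omega)=\frac1\pi\operatorname{Im}\frac1{D+a}\ge\frac{J(\omega)}{4|D+a|^2}.\tag{25}$$

To control $a$ on an octave $[\Omega/2,\Omega]$, split the integral in (13) at $t=2\Omega^2$. The upper part and the term $bk^2$ are $O(a(\Omega))$. The lower part is $\omega^2$ times the Cauchy transform of a measure of mass at most $3a(\Omega)$. By Kolmogorov's weak-type inequality, $|a|\lesssim R\,a(\Omega)$ on the octave outside a set of length $O(\Omega/R)$, for every $R\ge1$.

In case (i) take $R=\Omega^{-\kappa/2}$, and use (22) together with $|D|\gtrsim\Omega^s$. In case (ii) apply the same argument to $a+d$, with $R=\Omega^{-\theta/2}$ and (21). On each octave $C_0$ varies by a bounded factor. The deficit $N=(C_0-C)_+$ therefore obeys

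$$\int_{\Omega/2}^\Omega N\lesssim\Omega^{g}\int_{\Omega/2}^\Omega C_0,\tag{26}$$

with $g=\kappa/2$ in case (i) and $g=\theta/2$ in case (ii). Since $|C-C_0|=(C-C_0)+2N$, it remains to bound one weighted integral of $C-C_0$ from above.

In case (i) take the weight $f(\omega)=2\omega/(\omega^2+\Omega^2)^2$. Let a prime denote $\partial/\partial k^2$ at $k=\Omega$. Using $a'\le a/k^2$,

$$\int f\,(C-C_0)=\frac{D'+a'}{(D+a)^2}-\frac{D'}{D^2}\le\frac{a(\Omega)}{\Omega^2D(\Omega)^2}\lesssim\frac{\Omega^{s-2+\kappa}}{D(\Omega)^2}.$$

The octave ending at $\omega$ has $C_0$-mass of order $\omega^{s+1}/D(\omega)^2$, where $D$ is now evaluated at real argument. Moreover $D(\omega)\gtrsim D(\Omega)\min(1,\omega/\Omega)^s$. Summing (26) over octaves gives

$$\int fN\lesssim\Omega^{s-2+g}/D(\Omega)^2 .$$

Frequencies above a fixed small constant contribute only $O(1)$, which is covered by this bound. As $f\asymp\Omega^{-3}$ on $[\Omega/2,\Omega]$, Eq. (26) holds with $N$ replaced by $|C-C_0|$. A sum over octaves gives (7).

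When $\alpha\uparrow\alpha_c$, the functions $G$ increase to their critical limit, so the measures $C$ converge weakly. Total variation is lower semicontinuous under weak convergence. This completes the proof of (A).

In case (ii) take the weight $e^{-\omega\tau}$ with $\tau=1/\Omega$. For $\mu=\Lambda(1-\Lambda)$ we have $p_\Lambda(t)\le e^{-\mu t}$ for all real $t$. Drop $e_\Lambda$ from (15) and integrate up to a small constant $\Lambda_0$. By (20) and (21),

$$G(\tau)\le G_{\Lambda_0}(\tau)+\int_0^{\Lambda_0}d\Lambda\,\frac J4\,e^{-\mu\tau}\,\hat G_\Lambda(i\mu)^2\le\big[1+O(\tau^{-\theta})\big]\chi^2K(\tau).$$

Since $\chi^2K(\tau)=\int C_0\,e^{-\omega\tau}d\omega$, this and (26) prove the first part of (C).

We turn to the free energy. Equations (15) and (16) also hold on the ring, at the Matsubara frequencies $k_n=2\pi nT$. Ring quantities carry a superscript $\beta$. Differentiating $\ln Z$ and $E_g$ gives

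$$-\partial_\Lambda\Phi_\Lambda=\frac{J(\Lambda)}8\Big[\sum_n\hat p_\Lambda(k_n)\,\hat G^\beta_\Lambda(k_n)-\beta\int\frac{dq}{2\pi}\,\hat p_\Lambda(q)\,\hat G_\Lambda(q)\Big].\tag{27}$$

Let $\Psi_\Lambda$ solve this equation with both correlation functions replaced by $1/D_\Lambda$, and with $\Psi_\infty=0$. Because $\partial_\Lambda D_\Lambda=J\hat p_\Lambda/4$, the integration produces $\ln(D_\infty/D_\Lambda)$. This has the representation

$$\ln\frac{D_\infty}{D_\Lambda(k)}=\frac1\pi\int d\omega\,\delta_\Lambda(\omega)\,\frac{2\omega}{\omega^2+k^2},$$

where $\delta_\Lambda=-\arg D_\Lambda\in[0,\pi]$ is the boundary phase. The Matsubara sum then gives the familiar oscillator formula [19],

$$\Psi_\Lambda=\frac1{\pi T}\int_0^\infty\frac{\delta_\Lambda(\omega)\,d\omega}{e^{\omega/T}-1}.\tag{28}$$

By (24), $\delta=\delta_*[1+O(\omega^\theta)]$. So $\Psi$ is the right side of (8) within the stated error. Elementary integration shows that $\Psi\asymp\ln(1+\chi T^s)$. In case (i) it also shows that

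$$\Psi=\tfrac12\ln(\chi T^s)+O(1)\qquad(\chi T^s\ge1).\tag{29}$$

We compare $\Phi$ with $\Psi$ in three ranges of $\Lambda$. Put $\rho=T^{-\eta}$, $\Lambda_1=\rho T$ and $Q=\rho^{s+3}T$. Put $\Lambda_2=0$ if $m\ge(T/\rho)^s$, and $\Lambda_2=T/\rho$ otherwise. In case (ii), $\Lambda_2=0$ for small $T$. The letter $r$ denotes exponents independent of $\eta$, and $\eta>0$ is chosen small at the end.

For $\Lambda\ge\Lambda_1$, ring and line are indistinguishable. Let $S=[-\beta/4,\beta/4]$. In either geometry compare $G_\Lambda(\tau)$ with the free-boundary correlation on $S$, set to zero for $\tau\notin S$. By the random-cluster representation, they differ by at most $\langle\sigma(0)\rangle$ computed with all spins outside $S$ frozen to $+1$.

The Simon–Lieb inequality [20] bounds this magnetization by the free-boundary correlations from $0$ to the two ends of $S$, plus their integral against the couplings leaving $S$. Both contributions are $O(T^{-r}e^{-c\rho})$, by (20) and $K_\Lambda(\tau)\lesssim e^{-\Lambda_1|\tau|}$. Inside $S$, the couplings of the two geometries differ by $O(e^{-\rho/2})$.

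Thus $G^\beta_\Lambda-G_\Lambda$ is smaller than every power of $T$ for $|\tau|\le\beta/2$. Write (27) in the time domain and use $\Phi_\infty=\ln(1+e^{-\beta\Delta})$. It follows that $\Phi_{\Lambda_1}$ is equally small. So is $\Psi_{\Lambda_1}$, because $\delta_{\Lambda_1}$ vanishes below $c\Lambda_1$.

For $\Lambda_2\le\Lambda\le\Lambda_1$ and $|q|\le Q$, we claim that in both geometries

$$1/\hat G_\Lambda(q)=D_\Lambda(q)+O(\rho^rT^u),\tag{30}$$

with $u=1-s$ in case (i) and $u=\theta$ in case (ii). At $\Lambda_1$ this follows from (13), (17), (19), (23) and the comparison just made.

Below $\Lambda_1$, Eq. (16) gives $|\partial_\Lambda(1/\hat G_\Lambda-D_\Lambda)|\le\epsilon_\Lambda y^2$. As long as (30) holds, $y\lesssim\rho^r$ and $\chi_\Lambda\lesssim1/w_\Lambda$. In either geometry $B_\Lambda\lesssim(1+T/\Lambda)\chi_\Lambda^2$. The total change is therefore $O(\rho^rT^{s+1}/w_{\Lambda_2}^2)$.

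Now $w_{\Lambda_2}\gtrsim(T/\rho)^s$ in case (i), and $w_{\Lambda_2}\gtrsim1$ in case (ii). So (30) follows by continuity. Its relative error is at most of order $\rho^rT^{u'}$, where $u'=1-2s$ in case (i) and $u'=\theta$ in case (ii).

Insert (30) into (27). Since $\sum_n\hat p_\Lambda(k_n)\lesssim\beta+1/\Lambda$, the frequencies $|q|\le Q$ change $\Phi-\Psi$ by at most a constant times

$$\rho^rT^{u'}\int_{\Lambda_2}^{\Lambda_1}\frac{J\,(\beta+1/\Lambda)}{w_\Lambda}\,d\Lambda\lesssim\rho^rT^{u'}\min(1,\chi T^s).$$

For $|q|>Q$ we use only $\hat G_\Lambda\lesssim1/w_\Lambda$ and $1/D_\Lambda\le1/w_\Lambda$. These frequencies contribute at most a constant times

$$\int_0^{\Lambda_1}\frac{J\,\beta\Lambda}{Q\,w_\Lambda}\,d\Lambda\lesssim\rho^{-1}\min(1,\chi T^s).$$

For small $\eta$ we conclude that

$$|\Phi_{\Lambda_2}-\Psi_{\Lambda_2}|\lesssim T^\gamma\min(1,\chi T^s).\tag{31}$$

If $\Lambda_2=0$, this proves (8). In particular it completes the proof of (C).

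The range $\Lambda<\Lambda_2=T/\rho$ occurs only in case (i), and then $\chi T^s>1$. Here the integral term of (27), for both $\Phi$ and $\Psi$, contributes at most a constant times

$$\beta\int_0^{\Lambda_2}\frac{J}{w_\Lambda}\,d\Lambda\lesssim\frac1\rho .$$

The terms with $n\ne0$ contribute $O(\rho^{-2})$ as long as $\chi^\beta_\Lambda\lesssim1/w_\Lambda$, because $\sum_{n\neq0}\hat p_\Lambda(k_n)\lesssim\Lambda\beta^2$.

This leaves $n=0$. With $w$ as the integration variable, it contributes $\frac12\int dw/m^\beta$ to $\Phi$ and $\frac12\int dw/w$ to $\Psi$. Since now $B_\Lambda\lesssim(T/\Lambda)(\chi_\Lambda^\beta)^2$, Eq. (16) becomes

$$0\le1-\frac{dm^\beta}{dw}\lesssim\frac{T}{(m^\beta)^2}.$$

Start from (30) and integrate downwards. As long as $w\ge T^{1/2}$, the left inequality gives $m^\beta\ge w-O(\rho^rT^{1-s})\ge w/2$. The right one then gives

$$|m^\beta-w|\lesssim\rho^rT^{1-s}+T/w .$$

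Using $1-s>1/2$ and (31), we find

$$|\Phi_\Lambda-\Psi_\Lambda|\lesssim T^\gamma+T/w_\Lambda^2\qquad(w_\Lambda\ge T^{1/2}).\tag{32}$$

If $\chi^2T\le1$, we may set $\Lambda=0$ and obtain (8).

Otherwise stop at the cutoff $\Lambda_3$ where $w=T^{1/2}$. The ring term in (27) is nonnegative, so $\Phi\ge\Phi_{\Lambda_3}-O(1/\rho)$. By (29) and (32),

$$\Phi\ge\Psi-\frac12\ln\frac{T^{1/2}}{m}-O(1)=\frac12\ln T^{\,s-1/2}-O(1).$$

This is (9). It extends to $\alpha_c$ because $\ln Z$ and $E_g$ are continuous in $\alpha$, which completes the proof of (B).

In summary, the terms discarded by a Gaussian closure of the flow can be bounded at any coupling below the transition. For $s<1/2$ the bound is uniform, and it turns the two relations (3) into crossover functions of the single variable $\chi_0J$. At the critical point it gives the amplitude (10) and shows that no finite residual entropy exists.

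Several points remain open. We have not constructed a decoupling unitary. The estimate (7) is integrated rather than pointwise in frequency, and it concerns low frequencies only. Equation (8) controls the free energy, from which the specific heat in (3) follows only by formal differentiation. Finally, we expect (9) to be sharp, but a matching upper bound appears to need a lower bound on $|U_4|$, which we have not proved.

---

[1] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987).

[2] S. K. Kehrein and A. Mielke, *Diagonalization of system plus environment Hamiltonians*, arXiv preprint (January 1997).

[3] H. Shiba, Prog. Theor. Phys. **54**, 967 (1975); M. Sassetti and U. Weiss, Phys. Rev. Lett. **65**, 2262 (1990).

[4] H. Spohn and R. Dümcke, J. Stat. Phys. **41**, 389 (1985); H. Spohn, Commun. Math. Phys. **123**, 277 (1989); D. Hasler, B. Hinrichs and O. Siebert, Ann. Henri Poincaré **23**, 2819 (2022). Ising correlation inequalities carry over by discretizing time. Equation (4) defines $C$ as a probability measure. When $H$ has a ground state, it is the spectral measure of $\sigma_z$ in that state.

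[5] For the transition see Ref. [4] and V. Betz, B. Hinrichs, M. N. Kraft and S. Polzer, arXiv:2501.19362. The divergence of $\chi$ is the standard consequence of Lebowitz's inequality $U_4\le0$, which makes $1/\chi$ Lipschitz in $\alpha$, uniformly in the volume.

[6] T. Stauber and A. Mielke, cond-mat/0207414; S. Florens, A. Freyn, D. Venturelli and R. Narayanan, arXiv:1106.2655; D.-C. Zheng and N.-H. Tong, Chin. Phys. B **26**, 060501 (2017).

[7] C. M. Newman and H. Spohn, unpublished; Y. Aoun, Commun. Math. Phys. **386**, 433 (2021).

[8] M. E. Fisher, S.-k. Ma and B. G. Nickel, Phys. Rev. Lett. **29**, 917 (1972).

[9] M. Vojta, N.-H. Tong and R. Bulla, cond-mat/0410132 (the claim was later retracted); S. Kirchner, K. Ingersent and Q. Si, arXiv:1111.6623.

[10] A. Winter, H. Rieger, M. Vojta and R. Bulla, arXiv:0807.4716; M. Vojta, R. Bulla, F. Güttge and F. Anders, arXiv:0911.4490.

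[11] M. Aizenman and R. Fernández, Lett. Math. Phys. **16**, 39 (1988); R. Panis, arXiv:2309.05797.

[12] L.-C. Chen and A. Sakai, Ann. Probab. **43**, 639 (2015).

[13] M. Al-Ali and T. Vojta, arXiv:1110.2470.

[14] J. Polchinski, Nucl. Phys. B **231**, 269 (1984). Differential inequalities in a cutoff are used for long-range percolation by T. Hutchcroft, *Critical long-range percolation I: High effective dimension* (2025).

[15] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); J. E. Björnberg, Commun. Math. Phys. **323**, 329 (2013), which also derives differential inequalities for the quantum Ising model. A similar matrix argument for self-energies appears in F. B. Kugler, Phys. Rev. B **105**, 245132 (2022).

[16] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions* (de Gruyter, Berlin, 2012), Chaps. 6 and 7.

[17] M. Aizenman, Commun. Math. Phys. **86**, 1 (1982); M. Aizenman and H. Duminil-Copin, Ann. Math. **194**, 163 (2021), Sec. 3.2.

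[18] Equation (15) holds for almost every $\Lambda$. On the line it is derived on finite intervals, integrated over $\Lambda$, and passed to the limit by dominated convergence, using $0\le e_\Lambda\le G*p_\Lambda*G$. On a finite interval, $e_\Lambda\ge0$ bounds the $\Lambda$-derivative of $\sup_t\int G_\Lambda(t,t')e^{\mu(t'-t)}dt'$ by $\frac14J\hat p_\Lambda(i\mu)$ times its square. Hence $\hat G_\Lambda(i\mu)$ cannot jump to infinity while $\Lambda>\mu$.

[19] G. W. Ford, J. T. Lewis and R. F. O'Connell, Phys. Rev. Lett. **55**, 2273 (1985).

[20] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, Commun. Math. Phys. **77**, 127 (1980). We use the lattice form $\langle\sigma_0\rangle_S^+\le\sum_{t\in S,\,t'\notin S}\langle\sigma_0\sigma_t\rangle_S\tanh I_{tt'}$, where $I_{tt'}$ are the couplings.
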